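\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb C}

\title{Counting local flows of maps by contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goodall, Krajewski, Regts and Vena showed that, for every finite group, the
numbers of nowhere-identity local flows and local tensions of a map are
evaluations of its surface Tutte polynomial. We give a short proof by
contracting the edges one at a time, loops included. The proof needs neither a
normal form for surfaces nor a calculation with matrix entries, and it uses no
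orthogonality relations. Its only input from representation theory is that the
complex group algebra is a product of matrix algebras.
\end{abstract}

\section{Introduction}

The surface Tutte polynomial was introduced by Goodall, Krajewski, Regts and
Vena~\cite{GKRV}. Their main theorem, stated below as Theorem~\ref{thm:main},
is that it counts the nowhere-identity local flows and local tensions of a map
with values in any finite group. We prove this theorem in full by an induction
on the number of edges.

\subsection{Flows of graphs and of maps}

Flows of a graph with values in a finite abelian group $G$ are easily counted.
Contracting a non-loop leaves their number unchanged, and removing a loop
divides it by $|G|$. Inclusion-exclusion then gives the number of nowhere-zero
flows.

For nonabelian $G$ the graph must be replaced by a map, and the rule for loops
fails. The number of local flows of a connected map with $v$ vertices, $e$
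edges and $f$ faces turns out to be
\begin{equation}\label{eq:intro}
|G|^{e-v}\sum_i n_i^{\,v-e+f},
\end{equation}
where the $n_i$ are the dimensions of the irreducible complex representations
of $G$. All the difficulty of the main theorem lies in this formula.

There are two established elementary routes to~\eqref{eq:intro}. The first
reduces the map to a standard bouquet, as in the classification of
surfaces~\cite{MY,GLRV}, and then applies the formula of Frobenius~\cite{Fro}
and Mednykh~\cite{Med} for products of commutators; see~\cite{Klug} for a
recent account of that formula. The second expands the count in matrix entries
and shows that one free index survives for each face. This is the route
of~\cite{GKRV} and of Litjens and Sevenster~\cite{LS}. Its most economical
version is due to Snyder~\cite{Sny}, who works dually, with triangulations.

\subsection{Contracting loops}

We return to the abelian argument and repair the rule for loops. The number of
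local flows of a connected map splits into summands, one for each matrix factor
of the group algebra. Contracting a non-loop leaves the $i$th summand
unchanged. Contracting a loop, which in a map splits a vertex in two, divides
it by $(|G|/n_i)^2$. When no edges remain we are left with $f$ isolated
vertices, and~\eqref{eq:intro} can be read off.

The ingredients have a history. Summing out one edge at a time is Migdal's
method in two-dimensional gauge theory~\cite{Mig,Wit}, and the two sums we
evaluate are equivalent to classical character identities. The work closest in
structure to ours is that of Dumitrescu and Mulase~\cite{DM}, who take rules
for contracting non-loops and loops as axioms for a topological quantum field
theory. What we contribute is an arrangement of these ideas in which the rules
are checked in a few lines and are the whole proof.

\subsection{Organization of the paper}

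Section~\ref{sec:maps} contains the definitions and the statement of the
theorem, and Section~\ref{sec:proof} contains the proof. In
Section~\ref{sec:remarks} we compare it with earlier proofs and record a
recurrence that it yields.

\section{Maps and the surface Tutte polynomial}\label{sec:maps}

\subsection{Maps and permutations}

A \emph{map} $M$ is a finite graph, with loops and multiple edges allowed, each
component of which is 2-cell embedded in its own closed oriented surface. We
write $v(M)$, $e(M)$, $f(M)$ and $k(M)$ for the numbers of vertices, edges,
faces and components, and put
\[
n(M)=e(M)-v(M)+k(M),\qquad n^*(M)=e(M)-f(M)+k(M).
\]
The genus $g(M)$ of a connected map satisfies $v(M)-e(M)+f(M)=2-2g(M)$.

We use the standard description of a map by two permutations of its set $D$ of
half-edges~\cite[Chapter~1]{LZ}. The permutation $\sigma$ sends a half-edge to
the next one anticlockwise around its vertex, and $\alpha$ exchanges the two
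halves of each edge. Composing from right to left, the faces are the cycles of
$\sigma\alpha$. The dual map $M^*$ is given by $(\sigma\alpha,\alpha)$, up to a
reversal of orientation that affects none of the parameters we use. Duality
exchanges vertices with faces, and preserves edges, components and their
genera.

For a set $A$ of edges, $M\backslash A$ is obtained by removing the edges in
$A$, keeping all vertices and the cyclic order of the remaining half-edges at
each. Contraction is the dual operation, $M/A=(M^*\backslash A)^*$.

It will save bookkeeping to let $\alpha$ have fixed points.

\begin{definition}
A \emph{map with stubs} is a pair $M=(\sigma,\alpha)$ of permutations of a
finite set $D$ with $\alpha^2=\mathrm{id}$. Its \emph{vertices} are the cycles
of $\sigma$ and its \emph{faces} are the cycles of $\sigma\alpha$, cycles of
length one included. Its \emph{edges} are the 2-cycles of $\alpha$, and its
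\emph{stubs} are the fixed points of $\alpha$.
\end{definition}

An edge $(d\;d')$ joins the vertex containing $d$ to the vertex containing
$d'$, so loops, connectedness and the parameters $v,e,f$ have their usual
meaning. Every map is a map with stubs, once each isolated vertex is
represented by a point fixed by both $\sigma$ and $\alpha$.

\subsection{Flows and tensions}

Throughout, $G$ is a finite group with identity $1$, and $n_1,\dots,n_\ell$ are
the dimensions of its irreducible complex representations.

\begin{definition}
A \emph{labelling} of $M=(\sigma,\alpha)$ is a function $\phi:D\to G$ such that
$\phi(d')=\phi(d)^{-1}$ for each edge $(d\;d')$ and $\phi(d)=1$ for each stub
$d$. For a sequence or cycle $X=d_1\cdots d_m$, write
$\phi(X)=\phi(d_1)\cdots\phi(d_m)$, the empty product being $1$.

The labelling is a \emph{local $G$-flow} if $\phi(c)=1$ for every vertex $c$,
and a \emph{local $G$-tension} if $\phi(c)=1$ for every face $c$. It is
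\emph{nowhere-identity} if it takes the value $1$ only on stubs.
\end{definition}

Directing each edge and reading its label at the tail recovers the definitions
in~\cite{GKRV}. The starting point of a cycle does not matter, since changing
it conjugates the product. Nor does the direction in which a face is walked
around, since reversing it inverts the product.

\begin{definition}[\cite{GKRV}]
Let $\mathbf x=(x,x_0,x_1,\dots)$ and $\mathbf y=(y,y_0,y_1,\dots)$. The
\emph{surface Tutte polynomial} of a map $M$ with edge set $E$ is
\begin{equation}\label{eq:T}
\mathcal T(M;\mathbf x,\mathbf y)=\sum_{A\subseteq E}
x^{n^*(M/A)}\,y^{n(M\backslash A^c)}\prod_{B}x_{g(B)}\prod_{C}y_{g(C)},
\end{equation}
where $A^c=E\setminus A$, and $B$ and $C$ run over the components of $M/A$ and
$M\backslash A^c$ respectively.
\end{definition}

\begin{theorem}[Goodall, Krajewski, Regts and Vena~\cite{GKRV}]\label{thm:main}
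Let $M$ be a map and $G$ a finite group, and for $g\geq 0$ put
\[
w_g=-\frac{1}{|G|}\sum_{i=1}^{\ell}n_i^{2-2g}.
\]
\begin{itemize}
\item[(i)] The number of nowhere-identity local $G$-flows of $M$ is
\[
(-1)^{e(M)-v(M)}\,\mathcal T(M;\mathbf x,\mathbf y)
\quad\text{at}\quad x=1,\ \ y=-|G|,\ \ x_g=1,\ \ y_g=w_g.
\]
\item[(ii)] The number of nowhere-identity local $G$-tensions of $M$ is
\[
(-1)^{e(M)-f(M)}\,\mathcal T(M;\mathbf x,\mathbf y)
\quad\text{at}\quad x=-|G|,\ \ y=1,\ \ x_g=w_g,\ \ y_g=1.
\]
\end{itemize}
\end{theorem}

\section{Counting flows and tensions}\label{sec:proof}

Write $q^1_G(M)$ for the number of local $G$-flows of $M$, and $q_G(M)$ for the
number of those that are nowhere-identity.

\subsection{Counting local $G$-flows}

We first prove formula~\eqref{eq:intro}.

\begin{theorem}\label{thm:count}
For every connected map $M$,
\[
q^1_G(M)=|G|^{e(M)-v(M)}\sum_{i=1}^{\ell}n_i^{\,v(M)-e(M)+f(M)}.
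\]
\end{theorem}

For $a$ in the group algebra $\C G$, let $\delta(a)$ be the coefficient of $1$
in $a$. The coefficient of $h\in G$ in $a$ is then $\delta(h^{-1}a)$, so the
definition of multiplication in $\C G$ gives
\begin{equation}\label{eq:mult}
\delta(ab)=\sum_{h\in G}\delta(ha)\,\delta(h^{-1}b)=\delta(ba)
\qquad(a,b\in\C G).
\end{equation}

The one fact we take from representation theory is the isomorphism of algebras
\begin{equation}\label{eq:wedderburn}
\C G\cong \mathrm{Mat}_{n_1}(\C)\times\dots\times\mathrm{Mat}_{n_\ell}(\C);
\end{equation}
see~\cite[Section~6.2, Proposition~10]{Ser}. Let $\eps_i\in\C G$ be the
identity of the $i$th factor. The $\eps_i$ are central idempotents with sum
$1$. If $z$ is central then $\eps_i z$ is a scalar multiple of $\eps_i$,
because the centre of a matrix algebra consists of scalars. Moreover
\begin{equation}\label{eq:trace}
\delta(\eps_i)=n_i^2/|G|.
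\end{equation}
Indeed, multiplication by $\eps_i$ is a projection of $\C G$ of rank $n_i^2$,
hence of trace $n_i^2$, and in the basis $G$ each of its diagonal entries is
$\delta(\eps_i)$.

For a central idempotent $\eps\in\C G$ and a map with stubs $M$, define
\[
Z_\eps(M)=\sum_{\text{labellings }\phi}\ \prod_{\text{vertices }c}
\delta\bigl(\eps\,\phi(c)\bigr).
\]
By~\eqref{eq:mult}, no factor depends on where its cycle starts. Taking
$\eps=1$ gives $Z_1(M)=q^1_G(M)$.

To contract an edge $\tau=(d\;d')$ of $M=(\sigma,\alpha)$, we move the
transposition $\tau$ from $\alpha$ to $\sigma$:
\[
M_\tau=(\sigma\tau,\ \tau\alpha).
\]
This turns $d$ and $d'$ into stubs and keeps the other edges. It also keeps the
faces, since $(\sigma\tau)(\tau\alpha)=\sigma\alpha$.

\begin{lemma}\label{lem:contract}
Let $\tau$ be an edge of a map with stubs $M$.
\begin{itemize}
\item[(i)] If $\tau$ is not a loop, then contracting it merges its two
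vertices, and $Z_\eps(M)=Z_\eps(M_\tau)$ for every central idempotent $\eps$.
\item[(ii)] If $\tau$ is a loop, then contracting it splits its vertex in two,
and $Z_{\eps_i}(M)=(|G|/n_i)^2\,Z_{\eps_i}(M_\tau)$ for every $i$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\tau=(d\;d')$. A labelling of $M$ amounts to a labelling $\phi$ of
$M_\tau$ together with an element $h\in G$, the labels $1,1$ on $d,d'$ being
replaced by $h,h^{-1}$. We fix $\phi$ and sum over $h$. Vertices containing
neither $d$ nor $d'$ give the same factors in $M$ and $M_\tau$, so we may
ignore them. Below, $X$ and $Y$ are possibly empty sequences, $a=\phi(X)$ and
$b=\phi(Y)$.

(i) The cycles $(d\;X)$ and $(d'\;Y)$ of $\sigma$ become the cycle
$(d'\;X\;d\;Y)$ of $\sigma\tau$, whose factor in $M_\tau$ is $\delta(\eps ab)$.
Applying~\eqref{eq:mult} to $\eps a$ and $\eps b$ gives
\begin{equation}\label{eq:join}
\sum_{h\in G}\delta(\eps ha)\,\delta(\eps h^{-1}b)=\delta(\eps ab),
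\end{equation}
as required.

(ii) The cycle $(d\;X\;d'\;Y)$ of $\sigma$ becomes the cycles $(d'\;X)$ and
$(d\;Y)$ of $\sigma\tau$, whose factors in $M_\tau$ are $\delta(\eps_i a)$ and
$\delta(\eps_i b)$. The element $\sum_h hah^{-1}$ is central, so
$\eps_i\sum_h hah^{-1}=\lambda\eps_i$ for some $\lambda\in\C$. Applying
$\delta$ and using~\eqref{eq:trace} gives
$|G|\,\delta(\eps_i a)=\lambda n_i^2/|G|$. Hence
\begin{equation}\label{eq:cut}
\sum_{h\in G}\delta(\eps_i hah^{-1}b)=\lambda\,\delta(\eps_i b)
=(|G|/n_i)^2\,\delta(\eps_i a)\,\delta(\eps_i b),
\end{equation}
as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
We claim that every map with stubs $M$, connected or not, satisfies
\begin{equation}\label{eq:block}
Z_{\eps_i}(M)=n_i^{\,f(M)}\,(|G|/n_i)^{e(M)-v(M)}.
\end{equation}
If there are no edges then $f(M)=v(M)$, and both sides equal
$(n_i^2/|G|)^{v(M)}$ by~\eqref{eq:trace}. Contraction preserves $f$. It
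preserves $e-v$ if the edge is a non-loop, and lowers $e-v$ by $2$ if it is a
loop. So~\eqref{eq:block} follows from Lemma~\ref{lem:contract} by induction on
the number of edges.

If $M$ has one vertex then
\begin{equation}\label{eq:split}
Z_1(M)=\sum_{i=1}^{\ell}Z_{\eps_i}(M),
\end{equation}
because $\delta$ is linear and $\sum_i\eps_i=1$. Any connected $M$ is reduced
to one vertex by contracting the edges of a spanning tree, and by
Lemma~\ref{lem:contract}(i) this changes neither side of~\eqref{eq:split}.
Thus~\eqref{eq:split} holds for all connected $M$, and
substituting~\eqref{eq:block} proves the theorem.
\end{proof}

\begin{example}
Take two loops on the vertex $\sigma=(1\;2\;3\;4)$. In the plane we have
$\alpha=(1\;2)(3\;4)$. Both contractions split a vertex, so
$Z_{\eps_i}=(|G|/n_i)^4(n_i^2/|G|)^3=|G|\,n_i^2$, and there are $|G|^2$ flows.
In the torus we have $\alpha=(1\;3)(2\;4)$. Contracting $(1\;3)$ produces the
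vertices $(1\;4)$ and $(2\;3)$, and contracting $(2\;4)$ merges them again. Now
$Z_{\eps_i}=(|G|/n_i)^2(n_i^2/|G|)=|G|$, and we recover the number $\ell\,|G|$
of commuting pairs in $G$.
\end{example}

\subsection{Counting nowhere-identity flows and tensions}

The remaining steps are inclusion-exclusion and duality, as in~\cite{GKRV}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) For a connected map $C$ we have $n(C)=e(C)-v(C)+1$, so
Theorem~\ref{thm:count} can be written as
\[
(-|G|)^{n(C)}\,w_{g(C)}=(-1)^{e(C)-v(C)}\,q^1_G(C).
\]
Multiply this over the components $C$ of $M\backslash A^c$. Since $n$ is
additive and $q^1_G$ is multiplicative over components, the term
of~\eqref{eq:T} indexed by $A$ equals $(-1)^{|A|-v(M)}q^1_G(M\backslash A^c)$
at the stated values. Therefore
\[
(-1)^{e(M)-v(M)}\,\mathcal T(M;\mathbf x,\mathbf y)
=\sum_{A\subseteq E}(-1)^{|A^c|}\,q^1_G(M\backslash A^c).
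\]
The local flows of $M\backslash A^c$ correspond to the local flows of $M$ that
equal $1$ on every edge of $A^c$. By inclusion-exclusion, the right-hand side
is $q_G(M)$.

(ii) By definition, the local tensions of $(\sigma,\alpha)$ are the local flows
of $(\sigma\alpha,\alpha)$, so the required number is $q_G(M^*)$. The maps
$M/A$ and $M\backslash A^c$ are dual to $M^*\backslash A$ and $M^*/A^c$
respectively, and duality exchanges $n$ with $n^*$ and preserves the genera of
components. Replacing $A$ by $A^c$ in~\eqref{eq:T} therefore gives
$\mathcal T(M^*;\mathbf y,\mathbf x)=\mathcal T(M;\mathbf x,\mathbf y)$. Now
apply~(i) to $M^*$, which has $e(M)$ edges and $f(M)$ vertices.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{Relation to other proofs}

If $\chi_i$ is the $i$th irreducible character, then
$\delta(\eps_i h)=n_i\chi_i(h)/|G|$. For $\eps=\eps_i$,
equations~\eqref{eq:join} and~\eqref{eq:cut} thus become the classical
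identities
\[
\sum_{h}\chi_i(ha)\chi_i(h^{-1}b)=\frac{|G|}{n_i}\chi_i(ab),\qquad
\sum_{h}\chi_i(hah^{-1}b)=\frac{|G|}{n_i}\chi_i(a)\chi_i(b).
\]
These underlie the usual proof of the Frobenius--Mednykh formula and, for
compact groups, the calculations in~\cite{Wit}. Parzanchevski and
Schul~\cite{PS} give related rules for eliminating letters from a group word.

The route through the standard bouquet needs both identities and, in addition,
a reduction of the map to normal form. In our proof that reduction disappears.
The edges in~\eqref{eq:block} may be contracted in any order, and the only
thing to be tracked is the permutation $\sigma\alpha$, which does not change.
The Frobenius--Mednykh formula is then the special case of
Theorem~\ref{thm:count} in which $M$ is the standard bouquet.

The proofs in~\cite{GKRV,LS} sum over a representation at each vertex and a
matrix index at each half-edge, and use Schur orthogonality to decide which
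terms survive. Snyder~\cite{Sny} starts from~\eqref{eq:wedderburn}, as we do.
The part of his argument needed for~\eqref{eq:intro} expresses the count as a
basis-independent tensor contraction, rewrites the edge tensor in matrix units,
splits the result over the matrix factors, and counts the consistent
assignments of indices. Here there are no tensors or indices. With the vertex
weights $\delta(\eps\,\cdot\,)$, the rule~\eqref{eq:join} is just
multiplication in $\C G$. Because it holds for $\eps=1$ as well as for the
$\eps_i$, it also gives the splitting~\eqref{eq:split}, so terms with different
representations at different vertices never arise.

Finally, Lemma~\ref{lem:contract} can be read as a direct check, for the sums
$Z_\eps$, of a special case of the edge-contraction axioms of Dumitrescu and
Mulase~\cite{DM}. They show that these axioms force an invariant of connected
maps to depend only on the genus and the vertex data, and they mention the
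centre of $\C G$ as an example of a Frobenius algebra. We do not need their
theorem, because for the idempotents $\eps_i$ each contraction merely
contributes a scalar.

\subsection{Deletion and contraction}

The proof of Lemma~\ref{lem:contract} keeps the labels of all other edges
fixed, so it also yields a recurrence for nowhere-identity labellings. Let
$\widetilde Z_\eps$ be the sum defining $Z_\eps$ restricted to these
labellings, so that $\widetilde Z_1=q_G$. Subtracting the term $h=1$ from
\eqref{eq:join} or~\eqref{eq:cut} gives
\[
\widetilde Z_\eps(\sigma,\alpha)
=\kappa\,\widetilde Z_\eps(\sigma\tau,\tau\alpha)
-\widetilde Z_\eps(\sigma,\tau\alpha),
\]
where $\kappa=1$ if $\tau$ is a non-loop, and $\kappa=(|G|/n_i)^2$ if $\tau$ is
a loop and $\eps=\eps_i$. The last term corresponds to deleting $\tau$. The
rule for non-loops reduces $q_G$ to products of its values on one-vertex maps.
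On those, $q_G=\sum_i\widetilde Z_{\eps_i}$, and each summand can be reduced
until no edges remain. For deletion-contraction relations for the surface Tutte
polynomial itself, and their consequences for local flows and tensions, see
Moffatt and Thompson~\cite{MT}.

\end{document}
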